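# The Incompleteness of Formulas-as-Types for Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formulas of second-order predicate logic can be read as types of the dependent type theory λP2, and provable formulas then become inhabited types. Geuvers asked whether the converse holds. We show that it does not, by building a countermodel inside a nonstandard model of arithmetic. We also determine exactly which second-order formulas are inhabited, both in λP2 and in the Calculus of Constructions.

## 1 Introduction

A proof assistant based on type theory accepts a formula when it is shown an inhabitant of the corresponding type. Every proof in the logic yields such an inhabitant. The embedding is called *complete* if, conversely, every inhabited formula has a proof. In the λ-cube [3] this is not obvious, because domains and propositions share one universe. Completeness holds for first-order logic, and Berardi and Geuvers showed that it fails from third order upwards (see [3, 9]).

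That leaves second order. Geuvers [10] stated the completeness of the embedding of second-order predicate logic into λP2 as an open problem, and made progress on it by showing that full models of the logic extend faithfully to models of the type theory. We know of no later resolution. In this paper we prove that the embedding is incomplete, and identify exactly what the logic is missing.

Our countermodel is a Henkin model, which we extend to the definitional theories of HOL using work on a different subject. To prove HOL with ad-hoc overloading consistent, Åman Pohjola and Gengelbach [1], following Kunčar and Popescu [15], leave type variables uninterpreted. A polymorphic statement stands for its ground instances, and each instance is evaluated in a fragment of the signature. We observe that such a semantics needs very little from its universe of sets. The finite sets of a nonstandard model of arithmetic will do, even if the interpretation as a whole is not definable there. In λP2, by contrast, a polymorphic type is a domain in its own right, and can carry arithmetic. Gödel's second incompleteness theorem then separates the two.

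We obtain three results. First, some second-order sentence is inhabited in λP2 but unprovable in every definitional extension of classical HOL with choice and without infinity, overloading included. Second, no finite set of inhabited sentences, added as axioms, repairs the embedding. Finally, one extra sort does repair it: a sentence is inhabited in λP2 exactly when it is provable using a sort with pairing into which the domains embed. The same criterion, with higher-order provability, holds for the Calculus of Constructions.

The characterisation concerns second-order sentences over non-empty domains, and the pure calculi without strong sums. Our proofs have not been mechanised.

## 2 Syntax

This section introduces the systems we compare. Only Section 2.3 is not standard.

### 2.1 Predicate logic

A *signature* $\Sigma$ has sorts $A_1,\dots,A_k$ with $k\ge1$, and finitely many function and predicate symbols, including a constant $e_i$ of each sort. *Predicate types* are given by $D ::= \mathsf{Prop}\mid A_i\to D\mid D\to D$.

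Higher-order logic PREDω has first-order terms at sorts, and simply typed λ-terms, taken up to β, at predicate types. Formulas are formed with $\to$, and with $\forall$ over sorts and predicate types. The rules are the intuitionistic introduction and elimination rules.

Second-order logic PRED2 is the subsystem whose predicate variables take only individuals as arguments. They may be instantiated by any $\lambda\vec x.\psi$, so comprehension is unrestricted. We write $\vdash_2$ and $\vdash_\omega$ for provability. A *sentence* is always a closed formula of PRED2.

The other connectives have their usual second-order definitions, for example
$$\bot:=\forall X.\,X,\qquad \exists x.\varphi:=\forall X.\,(\forall x.\,\varphi\to X)\to X,\qquad s=t:=\forall P.\,Ps\to Pt.$$
PA is Peano arithmetic. HA₂ and Z₂ are intuitionistic and classical second-order arithmetic.

### 2.2 Types and terms

The Calculus of Constructions λC is the pure type system with axiom $*:\square$ and all four product rules. The system λP2 lacks the rule $(\square,\square)$. Both have subject reduction and the Church–Rosser property. Their well-typed expressions other than $\square$ fall into three classes [3]:
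$$\begin{array}{lrl}
\text{kinds}& K::=&*\mid \Pi x{:}\sigma.K\mid \underline{\Pi\alpha{:}K.K}\\
\text{constructors}& P,\sigma::=&\alpha\mid P\,t\mid\underline{P\,P}\mid\lambda x{:}\sigma.P\mid\underline{\lambda\alpha{:}K.P}\mid\Pi x{:}\sigma.\sigma\mid\Pi\alpha{:}K.\sigma\\
\text{objects}& t::=&x\mid t\,t\mid t\,P\mid\lambda x{:}\sigma.t\mid\lambda\alpha{:}K.t
\end{array}$$
The underlined forms do not occur in λP2. A *type* is a constructor of kind $*$.

The context $\Gamma_\Sigma$ declares each sort as a type, each function symbol as an object and each predicate symbol as a constructor. A formula is read as a type by writing $*$ for $\mathsf{Prop}$ and $\Pi$ for $\forall$. A sentence $\varphi$ is *inhabited* if $\Gamma_\Sigma\vdash t:\varphi$ for some $t$. The embedding is sound: theorems of PRED2 are inhabited in λP2, and theorems of PREDω in λC [3, 9].

### 2.3 Pairing

Extend $\Sigma$ by a sort $T$, constants $\mathsf{tt},\mathsf{ff}:T$, and functions $\langle\cdot,\cdot\rangle:T\times T\to T$ and $\mathsf{in}_i:A_i\to T$. Let $E$ abbreviate $\mathsf{tt}=\mathsf{ff}$. The theory $\mathsf{Pair}$ consists of the universal closures of
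$$\langle x,y\rangle=\langle x',y'\rangle\to x=x',\qquad \langle x,y\rangle=\langle x',y'\rangle\to y=y',$$
$$\mathsf{in}_i\,a=\mathsf{in}_i\,b\to a=b,\qquad E\to x=y,$$
where $x,y,x',y':T$. Under $\mathsf{Pair}$, the formula $E$ implies every equation of every sort. We do not assume $\neg E$, so $T$ may be a singleton.

Given finitely many constructor symbols, we code each as $\langle\text{tag},\text{tuple of arguments}\rangle$. The tags are distinct tuples of $\mathsf{tt}$ and $\mathsf{ff}$ of one length, and arguments of sort $A_i$ are passed through $\mathsf{in}_i$. Under $\mathsf{Pair}+\neg E$, these codes are injective and have disjoint ranges. The least predicate closed under them is then a free term algebra, with case analysis, structural induction and structural recursion, functions being represented by their graphs. In particular, $\mathsf{Pair}+\neg E$ interprets HA₂.

We will need to discharge $\neg E$. Call a formula *inductive* if it has the form $\forall P.\,C_1\to\dots\to C_r\to P\vec t$, where each clause $C_j$ has the form $\forall\vec y.\,H_1\to\dots\to H_s\to P\vec u$, and each $H_l$ is either $P\vec v$ or a smaller inductive formula. Equations, existentially quantified equations and $\bot$ are inductive.

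**Lemma 1.** *Let $\Delta$ be a set of universally closed equations, and let $I_1,\dots,I_n,J$ be inductive. If $\mathsf{Pair},\neg E,\Delta\vdash_2 I_1\to\dots\to I_n\to J$, then $\mathsf{Pair},\Delta\vdash_2 I_1\to\dots\to I_n\to J\vee E$.*

*Proof.* We use Friedman's translation [7]. Let $\varphi^E$ result from replacing each atom $\chi$ of $\varphi$ by $\chi\vee E$. By induction on $\varphi$, we have $E\to\varphi^E$. The translation preserves derivability: an instantiation by $\lambda\vec x.\psi$ becomes an instantiation by $\lambda\vec x.\psi^E$, followed by replacing $\psi^E\vee E$ with the equivalent $\psi^E$.

We claim that $I^E\leftrightarrow I\vee E$ for inductive $I$, by induction on $I$.

- If $P$ satisfies the translated clauses, then $\lambda\vec z.\,P\vec z\vee E$ satisfies the original ones. Hence $I\to I^E$, and we already know $E\to I^E$.
- The least predicate satisfying the original clauses also satisfies the translated ones, because the translated premises yield either $E$ or all the original premises. Instantiating $I^E$ with it gives $I\vee E$.

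Under $\mathsf{Pair}$, every equation is therefore equivalent to its translation, so $\mathsf{Pair}$ and $\Delta$ prove their own translations. Also, $(\neg E)^E$ is equivalent to $E\to E$. Translating the given derivation and applying the claim finishes the proof. ∎

### 2.4 Definitional theories

By HOL we mean the classical logic of [1]. It has simple types with type variables, and the inference rules of HOL Light. The initial theory contains equality, the usual definitions of the connectives, the choice constant, and the axioms of extensionality and choice. It has no axiom of infinity.

A *definitional theory* extends the initial theory by finitely many updates of three forms:

- The declaration of a type constructor or a constant.
- A definition $c_\sigma=t$. Here $\sigma$ is an instance of the declared type of $c$, and $t$ is closed, with no type variables beyond those of $\sigma$. One constant may have several definitions.
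- The definition of a new type $\vec\alpha\,\kappa$ by a closed predicate $t:\sigma\Rightarrow\mathsf{bool}$ with type variables $\vec\alpha$, where the preceding theory proves $t\,w$ for some $w$. This adds constants $\mathsf{abs}$ and $\mathsf{rep}$, with axioms $\mathsf{abs}(\mathsf{rep}\,a)=a$ and $t\,r=(\mathsf{rep}(\mathsf{abs}\,r)=r)$.

Equality, choice, $\mathsf{abs}$ and $\mathsf{rep}$ receive no definitions. A type or constant instance is *ground* if it has no type variables. Among ground items:

- a function type *depends* on its two arguments;
- a constant depends on its type;
- the $\theta$-instance of an item defined by $t$ depends on the $\theta$-instances of the constants of $t$ and of the types of its subterms.

We require that the left-hand sides of distinct definitions have no common instance, and that there is no infinite chain of dependencies. These are the orthogonality and termination conditions of [1], up to finite detours through function types. The constant specifications of [1] assert only consequences of defining equations, so they need no separate treatment.

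A definitional theory is *over* $\Sigma$ if it declares the sorts and symbols of $\Sigma$ and defines none of them. Reading $\mathsf{Prop}$ as $\mathsf{bool}$, such a theory proves all theorems of PREDω.

## 3 Semantics

In this section we move the ground, fragment-localised semantics of [1, 15] into a model of arithmetic.

### 3.1 Semantic domain

Fix a model $\mathfrak M$ of PA. We regard its elements as *internal sets*, where $a\in b$ means that the $a$th binary digit of $b$ is 1. Internal sets satisfy extensionality, and are closed under products, power sets and function spaces. They satisfy separation and replacement for arithmetical formulas with parameters [12]. Every non-empty internal set has a least element in the order of $\mathfrak M$.

An internal set may be infinite when seen from outside, and then some of its subsets are not internal. The results of [1] assume separation for arbitrary predicates, so we cannot simply quote them.

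An *internal structure* $\mathbb A$ for $\Sigma$ consists of non-empty internal sets for the sorts, and internal functions and relations for the symbols. We write $\mathbb A\models\varphi$ if $\varphi$ holds when predicate variables range over internal relations. For each sentence $\varphi$, this is an arithmetical statement about $\mathbb A$.

### 3.2 Fragments and ground semantics

A *fragment* is a set of ground types and constants that contains the arguments of its function types and the types of its constants. An *interpretation* assigns a non-empty internal set $\delta(\sigma)$ to each type of the fragment, and an element $\gamma(c_\sigma)\in\delta(\sigma)$ to each constant. We require that $\delta(\mathsf{bool})=\{0,1\}$, that $\delta(\sigma\Rightarrow\tau)$ is the internal function space, and that equality denotes equality.

Let $\theta$ be a ground type substitution. A *valuation* $v$ assigns to each variable $x_\sigma$ under consideration an element of $\delta(\theta\sigma)$. Terms are evaluated as follows:
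$$\begin{aligned}
\mathsf{val}(x_\sigma,\theta,v)&=v(x_\sigma)\\
\mathsf{val}(c_\sigma,\theta,v)&=\gamma(c_{\theta\sigma})\\
\mathsf{val}(s\,t,\theta,v)&=\mathsf{val}(s,\theta,v)\,(\mathsf{val}(t,\theta,v))\\
\mathsf{val}(\lambda x_\sigma.t,\theta,v)&=\big(a\in\delta(\theta\sigma)\mapsto \mathsf{val}(t,\theta,v[x_\sigma\mapsto a])\big).
\end{aligned}$$
As in [1], the substitution is lazy: variables are looked up without applying $\theta$ to them. The new difficulty is that the last clause must produce an *internal* function. This is where localisation to fragments is needed.

**Lemma 2.** *Suppose the fragment contains the $\theta$-instances of the constants of $t:\sigma$ and of the types of its subterms. Then $\mathsf{val}(t,\theta,v)$ is an element of $\delta(\theta\sigma)$. As a function of the values of the free variables of $t$, it is definable in $\mathfrak M$ from finitely many values of $\delta$ and $\gamma$.*

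*Proof.* By induction on $t$. A variable gives a projection, a constant gives a parameter, and application is definable. For an abstraction, the function in question is definable by the induction hypothesis and has an internal domain. By replacement its graph is internal, and it is definable as the unique set with the required members. ∎

Now take an interpretation of all ground types and constants. A sequent is *valid* if, for all $\theta$ and $v$, its conclusion has value 1 whenever its hypotheses do.

**Lemma 3.** *The inference rules of HOL preserve validity.*

*Proof.* For instantiation by a type substitution $\rho$, rename bound variables to avoid capture. Induction on $t$ gives $\mathsf{val}(\rho t,\theta,v)=\mathsf{val}(t,\theta\circ\rho,v')$, where $v'(x_\sigma)=v(x_{\rho\sigma})$.

For the other rules, keep $\theta$ fixed. Term instantiation and β-conversion follow from the usual substitution lemma, also proved by induction on terms. For the abstraction rule, changing the value of a variable that is not free in the hypotheses leaves their values unchanged. The two abstractions therefore agree at every argument, and are equal by extensionality. The remaining rules use only that equality denotes equality and that there are two truth values. ∎

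## 4 Model construction

We now extend an internal structure $\mathbb A$ to a model of a definitional theory over $\Sigma$. We define $\delta$ and $\gamma$ on the ground items of the whole theory, by recursion along the dependency relation. This recursion takes place outside $\mathfrak M$, and only its individual steps are internal.

- The type $\mathsf{bool}$, function types and equality are interpreted as required above. The sorts and symbols of $\Sigma$ are interpreted as in $\mathbb A$, after currying.
- An instance $c_{\theta\sigma}$ of a definition $c_\sigma=t$ denotes the value of $t$ under $\theta$.
- The $\theta$-instance of a type defined by $t:\sigma\Rightarrow\mathsf{bool}$ denotes the subset of $\delta(\theta\sigma)$ on which the value of $t$ is 1. If that subset is empty, we use $\{0\}$ instead.
- Instances of $\mathsf{abs}$ and $\mathsf{rep}$ send $a$ to itself if $a$ lies in the target set, and to the least element of the target otherwise.
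- Choice sends a predicate to the least element satisfying it, or to the least element of its domain if there is none.
- Any other type denotes $\{0\}$, and any other constant denotes the least element of its type.

Orthogonality makes the clauses unambiguous. The items on which an item transitively depends form a fragment, so Lemma 2 supplies the values used in the second and third clauses. Every other set or function above is definable from earlier values, and hence internal.

**Theorem 4.** *If a definitional theory over $\Sigma$ proves a sentence $\varphi$, then $\mathbb A\models\varphi$ for every internal structure $\mathbb A$ in every model of PA.*

*Proof.* Extensionality, choice and the defining equations are valid by construction. For type definitions we use induction along the sequence of updates. The earlier axioms are valid, so Lemma 3 makes the witness theorem $t\,w$ valid. Thus the subset in the third clause is non-empty for every $\theta$, and the two axioms for $\mathsf{abs}$ and $\mathsf{rep}$ hold.

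By Lemma 3, all theorems are valid. The definitions of the connectives give them their usual meaning, with quantifiers ranging over the sets $\delta(\sigma)$. The elements of a second-order predicate type are the curried characteristic functions of internal relations. So validity of $\varphi$ means $\mathbb A\models\varphi$. ∎

For a theory that merely declares $\Sigma$, this is a Henkin model, and that case suffices to refute completeness. The general case will show that the polymorphism and definitional mechanisms of HOL do not help.

## 5 Inhabitation

The previous section bounds what the logic proves. In this section we determine what the type theory proves. Only the first subsection is needed to refute completeness.

### 5.1 From pairing to types

**Lemma 5.** *Let $\varphi$ be a $\Sigma$-sentence. If $\mathsf{Pair}\vdash_2\varphi$, then $\varphi$ is inhabited in λP2. If $\mathsf{Pair}\vdash_\omega\varphi$, then it is inhabited in λC.*

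*Proof.* In $\Gamma_\Sigma$, take the Böhm–Berarducci type of trees [6]
$$\mathbb T:=\Pi X{:}*.\ X\to X\to(A_1\to X)\to\dots\to(A_k\to X)\to(X\to X\to X)\to X,$$
with its constructors $\mathsf{tt}$, $\mathsf{ff}$, $\mathsf{in}_i$ and $\langle\cdot,\cdot\rangle$. Functions from $\mathbb T$ to any type can be defined by iteration, and their equations hold up to β. Triples, with projections $\pi_1,\pi_2,\pi_3$, are encoded in the same way.

Define $h:\mathbb T\to\mathbb T^3$ by iteration, writing $r$ for $\pi_1\circ h$:
$$h(\ell)=(\ell,\ell,\ell)\quad\text{for }\ell=\mathsf{tt},\ \mathsf{ff},\ \mathsf{in}_i\,a,\qquad h\langle s,t\rangle=(\langle rs,rt\rangle,\ rs,\ rt).$$
Let $G\,x:=(r\,x=x)$. Then $G$ is provably closed under the constructors. The axioms of $\mathsf{Pair}$ hold when their variables of sort $T$ are restricted to $G$:

- Applying $\pi_2\circ h$ and $\pi_3\circ h$ to $\langle s,t\rangle=\langle s',t'\rangle$ gives $rs=rs'$ and $rt=rt'$. On $G$, this gives $s=s'$ and $t=t'$.
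- Iteration into $A_i$ gives a left inverse of $\mathsf{in}_i$, with value $e_i$ on the other constructors.
- For any $x,y:\mathbb T$, iteration gives a function sending $\mathsf{tt}$ to $x$ and $\mathsf{ff}$ to $y$. Hence $E\to x=y$.

In a derivation of $\varphi$ from $\mathsf{Pair}$, relativise all individual quantifiers of sort $T$ to a new predicate symbol $G$. This changes neither $\varphi$ nor any Leibniz equation. It yields a derivation from the relativised axioms and the closure properties of $G$. Apply soundness of the embedding, and substitute the terms just constructed. ∎

### 5.2 A term algebra

For the converse we interpret the type theory within $\mathsf{Pair}$. Types will be sets of untyped terms, as in the polyset models of Geuvers and Stefanova [10, 11, 19].

Let $\mathsf{Tm}$ be the least predicate on $T$ that contains constants $\mathbf k$ and $\mathbf s$, a constant $\hat f$ for each function symbol $f$ of $\Sigma$, and all $\mathbf c(a_1,\dots,a_k)$ with $a_i:A_i$, and that is closed under a binary constructor $s\cdot t$. Put
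$$d:=\mathbf c(e_1,\dots,e_k),\qquad \iota_i\,a:=\mathbf c(e_1,\dots,e_{i-1},a,e_{i+1},\dots,e_k).$$
Thus $d=\iota_i\,e_i$ for every $i$. We omit the subscript of $\iota$ when the sort is clear.

Let $\simeq$ be the least congruence on $\mathsf{Tm}$ that contains the equations of combinatory logic for $\mathbf k$ and $\mathbf s$, Curry's finitely many closed equations $A_\beta$, and
$$\mathbf c(\vec a)\cdot x\simeq\mathbf c(\vec a),\qquad \hat f\cdot\mathbf c(\vec a^{\,1})\cdots\mathbf c(\vec a^{\,n})\simeq\iota_j\,f(a^1_{i_1},\dots,a^n_{i_n})\tag{1}$$
for each $f:A_{i_1}\times\dots\times A_{i_n}\to A_j$. Both $\mathsf{Tm}\,t$ and $s\simeq t$ are inductive formulas.

Bracket abstraction turns each untyped λ-term into a first-order term of sort $T$. We use three standard facts about it [2, Chapter 7]. It commutes with application and substitution. Combinatory logic proves $(\lambda x.M)\cdot x=M$ for the translated terms. By Curry's theorem, β-equal terms have translations that are provably equal using $A_\beta$.

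**Lemma 6.** $\mathsf{Pair}\vdash_2\iota\,a\simeq\iota\,b\to a=b$.

*Proof.* Since $E$ implies $a=b$, Lemma 1 lets us assume $\neg E$. We can then work with the free algebra of de Bruijn λ-terms over the constants $\hat f$ and $\mathbf c(\vec a)$. Equip it with β-reduction and the rules (1), read from left to right. Translate $\mathsf{Tm}$ into it by replacing $\mathbf k$ and $\mathbf s$ with the usual λ-terms. By induction on $\simeq$, related terms have convertible translations.

The rules (1) are left-linear, and overlap neither each other nor β. So Takahashi's proof of confluence [20] applies: define the complete development $M^*$ by structural recursion, and show by induction that every parallel reduct of $M$ reduces in one parallel step to $M^*$. There are two new cases.

- A parallel reduct of $\mathbf c(\vec a)\,N$ is $\mathbf c(\vec a)$ or some $\mathbf c(\vec a)\,N'$, and both reduce to $\mathbf c(\vec a)$.
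- A parallel reduct of an $\hat f$-redex is the redex itself or its contractum.

Recognising a redex inspects only constructors, and never compares elements of a sort $A_i$. The proof therefore uses only the intuitionistic principles of Section 2.3.

The terms $\iota\,a$ and $\iota\,b$ are normal. If they are convertible they are equal, and then $a=b$. ∎

### 5.3 From types to pairing

For an object $t$, let $|t|$ be the result of erasing annotations, constructor abstractions and constructor arguments, and then applying bracket abstraction. Kinds are translated to predicate types:
$$|*|=T\to\mathsf{Prop},\qquad|\Pi x{:}\sigma.K|=T\to|K|,\qquad|\Pi\alpha{:}K.K'|=|K|\to|K'|.$$
On these we define a relation $\sim$:
$$\begin{array}{lll}
\text{at }|*|:&X\sim Y&:=\ (\forall u\simeq u'.\ Xu\leftrightarrow Yu')\wedge(\forall u\in\mathsf{Tm}.\ Xu\to Xd)\\
\text{at }T\to|K|:&F\sim F'&:=\ \forall s\simeq s'.\ Fs\sim F's'\\
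\text{at }|K|\to|K'|:&F\sim F'&:=\ \forall X\sim Y.\ FX\sim F'Y.
\end{array}$$
In words, $X\sim X$ says that $X$ respects $\simeq$, and contains the default term $d$ as soon as it contains any term. Constructors are translated as follows:
$$\begin{gathered}
{[\![\alpha]\!]}=\alpha,\qquad [\![P\,t]\!]=[\![P]\!]\,|t|,\qquad[\![P\,Q]\!]=[\![P]\!]\,[\![Q]\!],\\
{[\![\lambda x{:}\sigma.P]\!]}=\lambda x.[\![P]\!],\qquad[\![\lambda\alpha{:}K.P]\!]=\lambda\alpha.[\![P]\!],\\
{[\![\Pi x{:}\sigma.\tau]\!]}=\lambda u.\ \forall x\in\mathsf{Tm}.\ [\![\sigma]\!]x\to[\![\tau]\!](u\cdot x),\\
{[\![\Pi\alpha{:}K.\tau]\!]}=\lambda u.\ \forall\alpha{:}|K|.\ \alpha\sim\alpha\to[\![\tau]\!]u.
\end{gathered}$$
The type $|K|$ is unchanged by substitution and conversion in $K$, so $P:K$ gives $[\![P]\!]:|K|$. The translation commutes with substitution for both classes of variables.

In λP2, every $|K|$ has the form $T\to\dots\to T\to\mathsf{Prop}$. Accordingly, the derivations below are in PRED2 when we start from λP2, and in PREDω when we start from λC.

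**Lemma 7.** *Let $P$ be a well-typed constructor, and let $[\![P]\!]'$ be $[\![P]\!]$ with its free variables primed. From $x\simeq x'$ and $\alpha\sim\alpha'$ for all these variables, $\mathsf{Pair}$ proves $[\![P]\!]\sim[\![P]\!]'$. This remains so if, in the second copy, some terms $|t|$ are replaced by translations of β-equal untyped terms.*

*Proof.* By induction on $P$. Variables, abstractions and applications follow from the definition of $\sim$. For $P\,t$ we also use that $\simeq$ is a congruence, and Curry's theorem.

For $\Pi x{:}\sigma.\tau$, apply the induction hypothesis with $x\simeq x$. The first conjunct follows since $u\simeq u'$ gives $u\cdot x\simeq u'\cdot x$. For the second, $[\![\tau]\!](u\cdot x)$ gives $[\![\tau]\!]d$, and hence $[\![\tau]\!](d\cdot x)$ because $d\cdot x\simeq d$. For $\Pi\alpha{:}K.\tau$, both conjuncts follow from the induction hypothesis with $\alpha\sim\alpha$. ∎

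For a context $\Gamma$, let $[\![\Gamma]\!]$ assume $\alpha\sim\alpha$ for each constructor variable, and $\mathsf{Tm}\,x$ and $[\![\sigma]\!]x$ for each object variable $x:\sigma$.

**Lemma 8.** *If $\Gamma\vdash t:\sigma$ and $\sigma$ is a type, then $\mathsf{Pair}$ and $[\![\Gamma]\!]$ prove $[\![\sigma]\!]\,|t|$.*

*Proof.* By induction on the typing derivation. Variables and weakening are immediate. Application is $\forall$- and $\to$-elimination; for a constructor argument $Q$, Lemma 7 supplies $[\![Q]\!]\sim[\![Q]\!]$. Abstraction is $\forall$- and $\to$-introduction; for an object variable we also use $|\lambda x{:}\sigma.t|\cdot x\simeq|t|$ and Lemma 7.

For conversion, Church–Rosser and subject reduction leave us with a single step $\sigma\to_\beta\sigma'$ between well-typed types. A constructor redex, or a redex that is erased, leaves $[\![\sigma]\!]$ unchanged up to β. Any other redex changes one term $|t|$ by untyped β-conversion, which Lemma 7 covers. ∎

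It remains to recover a formula from its translation. For a predicate $R$ on the sorts of $\Sigma$, put
$$R^\uparrow:=\lambda\vec s\,u.\ \exists\vec a.\ \vec s\simeq\iota\,\vec a\wedge R\,\vec a.$$
Instantiate the variables of $\Gamma_\Sigma$ by
$$A_i:=\lambda u.\ \exists a.\ u\simeq\iota_i\,a,\qquad f:=\hat f,\qquad R:=R^\uparrow.$$
Then $[\![\Gamma_\Sigma]\!]$ is provable, by (1) and $d=\iota_i\,e_i$.

Say that a term $s$ *matches* an individual $a$ if $s\simeq\iota\,a$. Say that $F$ *matches* a predicate $R$ if $F\sim F$ and $\forall\vec a.\ F\,(\iota\,\vec a)\,d\leftrightarrow R\,\vec a$. By Lemma 6, $R^\uparrow$ matches $R$. Conversely, any $F$ with $F\sim F$ matches $\lambda\vec a.\,F\,(\iota\,\vec a)\,d$.

**Lemma 9.** *Let $\varphi$ be a second-order $\Sigma$-formula. If the free variables of $[\![\varphi]\!]$ match those of $\varphi$, then $\mathsf{Pair}$ proves $[\![\varphi]\!]d\leftrightarrow\varphi$.*

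*Proof.* By (1), $|t|$ matches $t$ for every individual term $t$. This settles atoms, and we proceed by induction on $\varphi$. By Lemma 7, each $[\![\psi]\!]$ respects $\simeq$ and contains $d$ if it contains any term. Recall also that $d\cdot x\simeq d$.

- For an implication, these facts make $[\![\psi\to\chi]\!]d$ equivalent to $[\![\psi]\!]d\to[\![\chi]\!]d$.
- The formula $[\![\forall x{:}A_i.\psi]\!]d$ says that $[\![\psi]\!]d$ holds at every term that matches some individual. Every individual is matched by some term.
- The formula $[\![\forall P.\psi]\!]d$ says that $[\![\psi]\!]d$ holds at every $F$ with $F\sim F$. Every such $F$ matches a predicate, and every predicate is matched by such an $F$.

In each case the induction hypothesis gives the equivalence. ∎

### 5.4 The inhabited sentences

**Theorem 10.** *For every $\Sigma$-sentence $\varphi$:*
$$\varphi\text{ is inhabited in }\lambda\mathrm{P2}\iff\mathsf{Pair}\vdash_2\varphi,\qquad\qquad\varphi\text{ is inhabited in }\lambda\mathrm C\iff\mathsf{Pair}\vdash_\omega\varphi.$$

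*Proof.* Right to left is Lemma 5. If $t$ inhabits $\varphi$, then Lemma 8 gives $[\![\varphi]\!]\,|t|$, Lemma 7 gives $[\![\varphi]\!]d$, and Lemma 9 gives $\varphi$. ∎

The embedding is therefore complete over any one-sorted theory with terms that satisfy $\mathsf{Pair}$, taking $T$ to be its own sort. This covers HA₂ and Z₂, with $\langle x,y\rangle=(x+y)^2+x$, and it covers all their second-order sentences.

## 6 Incompleteness

We can now exhibit the counterexample. Let $\Sigma_{\mathrm{ar}}$ have one sort and the symbols $0,S,+,\times$. Let $Q$ be the conjunction of the universal closures of
$$x+0=x,\qquad x+Sy=S(x+y),\qquad x\times0=0,\qquad x\times Sy=(x\times y)+x.$$
Nothing is assumed about injectivity of $S$, so $Q$ has finite models. Put
$$N\,x:=\forall P.\ P0\to(\forall z.\ Pz\to P(Sz))\to Px.$$
For terms $p,q$ in the variables $x_1,\dots,x_l$, define
$$\Theta_{p,q}:=\ Q\to\forall\vec x.\ Nx_1\to\dots\to Nx_l\to p=q\to\exists y.\ p+Sy=p.$$
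In words, any solution of $p=q$ is due to the successor function running into a cycle.

**Lemma 11.** *If Z₂ proves $\forall\vec x.\,p\ne q$, then $\Theta_{p,q}$ is inhabited in λP2.*

*Proof.* By the negative translation, HA₂ also proves $\forall\vec x.\,p\ne q$. Work in $\mathsf{Pair}+\neg E+Q$, with the natural numbers of Section 2.3. Define a map $g$ from these numbers to the sort of $\Sigma_{\mathrm{ar}}$ by $g(0)=0$ and $g(n+1)=S(g\,n)$. By induction and $Q$, it preserves addition and multiplication. Its range contains $0$ and is closed under $S$, so it includes $N$.

Suppose $\vec x$ lies in $N$ and $p(\vec x)=q(\vec x)$. Take $\vec n$ with $g(\vec n)=\vec x$. Since $p(\vec n)\ne q(\vec n)$, there is a $j$ with
$$p(\vec n)+(j+1)=q(\vec n)\qquad\text{or}\qquad q(\vec n)+(j+1)=p(\vec n).$$
In either case, applying $g$ gives $p(\vec x)+S(g\,j)=p(\vec x)$.

Lemma 1 removes the assumption $\neg E$, at the price of a disjunct $E$ in the conclusion. But $E$ implies $p+S0=p$. Hence $\mathsf{Pair}\vdash_2\Theta_{p,q}$, and Lemma 5 applies. ∎

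For $m$ in a model of PA, let $\mathbb A_m$ be the internal structure on $\{0,\dots,m\}$ whose operations are the usual ones, truncated at $m$.

**Lemma 12.** *If $p=q$ has a solution in a model of PA, then $\mathbb A_m\not\models\Theta_{p,q}$ for some $m$ in that model.*

*Proof.* The map $n\mapsto\min(n,m)$ is a homomorphism onto $\mathbb A_m$, so $\mathbb A_m\models Q$. By induction in the model, an internal subset of $\mathbb A_m$ that contains $0$ and is closed under $S$ is everything. Hence every element satisfies $N$.

Let $\vec n$ be a solution with common value $r$, and take $m$ larger than $r$ and all of $\vec n$. In $\mathbb A_m$, both $p(\vec n)$ and $q(\vec n)$ equal $r$, while $r+Sy\ge r+1$ for every $y$. ∎

For a $\Sigma_{\mathrm{ar}}$-sentence $\psi$, let $\psi_{\mathrm{fin}}$ be the arithmetical sentence $\forall m.\ \mathbb A_m\models\psi$.

**Lemma 13.** *If $\psi$ is inhabited in λP2, then Z₂ proves $\psi_{\mathrm{fin}}$.*

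*Proof.* By Theorem 10, $\mathsf{Pair}\vdash_2\psi$. Interpret this derivation in Z₂ with a parameter $m$. The sort of $\Sigma_{\mathrm{ar}}$ becomes $\mathbb A_m$, and $T$ becomes $\mathbb N$ with a pairing function and the tags $0$ and $1$. Z₂ proves that every relation on $\{0,\dots,m\}$ is coded by a number, so the conclusion is equivalent to $\mathbb A_m\models\psi$. ∎

Our main result follows.

**Theorem 14.** *For every $\Sigma_{\mathrm{ar}}$-sentence $\psi$ inhabited in λP2, there are terms $p,q$ such that*

1. *$\Theta_{p,q}$ is inhabited in λP2, and*
2. *no definitional theory over $\Sigma_{\mathrm{ar}}$ proves $\psi\to\Theta_{p,q}$.*

*In particular, the embedding of PRED2 into λP2 is incomplete, and remains so after adding finitely many inhabited sentences as axioms.*

*Proof.* Let $U=\mathrm{PA}+\psi_{\mathrm{fin}}$. Z₂ defines truth for first-order arithmetic, and proves that the axioms of PA are true and that logic preserves truth. By Lemma 13 it therefore proves $\mathrm{Con}(U)$. In particular, $U$ is consistent.

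By the formalised MRDP theorem, every $\Sigma_1$ formula is equivalent in PA to the solvability of a polynomial equation [8]. Choose $p,q$ with
$$\mathrm{PA}\vdash\mathrm{Con}(U)\leftrightarrow\forall\vec x.\ p\ne q.$$
Lemma 11 gives the first claim.

By Gödel's second incompleteness theorem, $U+\neg\mathrm{Con}(U)$ has a model. There $p=q$ has a solution, so by Lemma 12 some $\mathbb A_m$ refutes $\Theta_{p,q}$. The model satisfies $\psi_{\mathrm{fin}}$, so $\mathbb A_m\models\psi$. Theorem 4 gives the second claim.

For the last statement, let $\psi$ be $\forall X.\,X\to X$, or the conjunction of the added axioms. ∎

The counterexample survives the usual variations in the definition of PRED2. Function variables, classical logic, extensionality and choice are all available in HOL.

The signature does not matter either. Replace $S$, $+$ and $\times$ by universally quantified relations, assumed to be total and functional. Elimination of function symbols [14, §74] preserves provability from $\mathsf{Pair}$, so the resulting sentence is inhabited. It still fails on the domain $\{0,\dots,m\}$. Thus completeness fails for every signature of Section 2.1.

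## 7 Related Work

Geuvers [10] proposed to prove completeness by extending each model of second-order logic to a model of λP2 in which exactly the true formulas are inhabited. He carried this out for full models. The structures in the proof of Theorem 14 are Henkin models with no such extension. The higher-order counterexamples of Berardi and Geuvers [3, 9] use predicates on propositions, which PRED2 lacks. Ours is true in every full model.

Our Sections 3 and 4 adapt the semantics of Kunčar and Popescu [15], in the corrected form mechanised by Åman Pohjola and Gengelbach [1]. Ground instances, fragments, lazy substitution and recursion along dependencies are all theirs. What we add there is that separation is needed only for definable predicates. The contrast between HOL with and without infinity is central to Harrison's self-verification [13]. Benzmüller and Kirchner [4] mechanise Henkin semantics on both sides of that divide.

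The closest precedent for our use of Gödel's theorem is due to Mackereth and Avigad [16]. They show that two-sorted Frege arithmetic is not conservative over $n$th-order logic for any $n\ge2$. There too, an extra sort supplies arithmetic and yields new theorems about the original domain. Their extra sort is postulated, whereas λP2 constructs it without any axiom, and without knowing that it has two distinct elements.

The interpretation in Section 5.3 follows the polyset models of [10, 11, 19], including their use of constants that absorb arguments. Berardi [5] gives a related semantic justification of data type axioms. We carry out the construction inside intuitionistic logic, from assumptions that λP2 itself can realise, and this is what makes the characterisation exact.

Otten [17] shows that an extension of λP2 proves the same first-order arithmetical sentences as HA₂. Otten and van den Berg [18] prove conservativity of much richer type theories over higher-order arithmetic, for all formulas under proof-irrelevant readings and for first-order formulas under proof-relevant ones. These results have natural numbers on the logical side, so the gap found here does not arise. Theorem 10 concerns weaker calculi, but covers all second-order sentences over an arbitrary signature.

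## 8 Conclusion

We have shown that the formulas-as-types embedding of second-order predicate logic into λP2 is incomplete. The excess strength of λP2 is exactly that of one additional sort with pairing. It cannot be captured by finitely many inhabited sentences of $\Sigma_{\mathrm{ar}}$, nor by the definitional mechanisms of HOL without infinity.

For a user whose theory already has pairing, λP2 proves nothing new in the second-order language. A natural next problem is to axiomatise the formulas of third and higher order that are inhabited in λC, where the counterexamples of Berardi and Geuvers must be accounted for as well.
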